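\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The smallest mirror-symmetric hull]{On the smallest mirror-symmetric convex body containing a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A40, 52A38, 05B20}
\keywords{convex hull, reflection, measure of symmetry, simplex, Hadamard matrix.}

\begin{abstract}
We study the least constant $S(n)$ such that every convex body in $\R^n$ lies in a mirror-symmetric convex body of at most $S(n)$ times its volume. A classical argument gives $S(n)\le n$. We prove that $S(n)=n$ exactly when there is a Hadamard matrix of order $n+1$, and that $S(n)=(1-o(1))n$ in general. In particular, $S(3)=3$. For symmetry about flats of any fixed codimension $r$, we show that the corresponding constant has order $n^r$.
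\end{abstract}

\maketitle

\section{Introduction}

The problem of enclosing a convex body in a symmetric one of small volume goes back to Estermann \cite{Es}, who showed in 1928 that a plane convex body lies in a centrally symmetric one of at most twice its area. In $\R^n$, central symmetry was studied by F\'ary and R\'edei \cite{FR} and by Rogers and Shephard \cite{RS1}; see also the survey of Gr\"unbaum \cite{Gr}. If the centre is replaced by a flat, the problem is no longer affinely invariant, and much less is known.

We consider the following quantities.

\begin{defi}
For a convex body $K$ in $\R^n$ and $1\le r\le n$, let
\[
m_r(K)=\min_\sigma \frac{\vol(\conv(K\cup\sigma K))}{\vol(K)},
\]
where $\sigma$ runs over the orthogonal reflections about the flats of codimension $r$. Let $S(n,r)$ be the supremum of $m_r(K)$ over all convex bodies in $\R^n$, and put $S(n)=S(n,1)$.
\end{defi}

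Thus, $m_1(K)\vol(K)$ is the least volume of a convex body that contains $K$ and has a hyperplane of symmetry. The analogous quantities for inscribed bodies were introduced by Chakerian and Stein \cite{CS}; for recent results about them, see \cite{GMSW}.

In the plane, Lassak \cite{La} proved that $S(2)\le\frac{31}{16}$. Lassak and Nowicka \cite{LN1,LN2} raised the task of estimating $m_1$ for all plane convex bodies, and showed that its supremum is $\sqrt2$ both for triangles and for centrally symmetric bodies. For $n\ge3$, the only general estimate we know of is $S(n)\le n$. It is obtained by circumscribing a right cylinder whose generators are parallel to a diameter (cf.\ \cite{Ma,RS2}). This construction uses a single mirror out of an $n$-parameter family, and it replaces the convex hull by a cylinder. It is not clear from it even whether $S(n)$ is unbounded.

Our aim is to show that the classical bound is sharp, and to find the dimensions in which it is exact. In Section~\ref{sec:mirror}, Theorem~\ref{thm:lower} states that $S(n)\ge n-O(n^{9/10})$, and that $S(n)=n$ if a Hadamard matrix of order $n+1$ exists. Theorem~\ref{thm:converse} is the converse: in every other dimension, $S(n)<n$. Our examples are simplices stretched by very different factors along the coordinate axes. Thin polygons play a similar role in the plane in \cite{GMSW,LN1,LN2}. In dimensions without a Hadamard matrix we use the flat orthogonal matrices of Alexeev, Jasper and Mixon \cite{AJM}.

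In Section~\ref{sec:flats} we treat flats of higher codimension, and determine the order of $S(n,r)$ for each fixed $r$. Section~\ref{sec:remarks} contains some consequences and the questions we leave open. Among these is the exact value of $S(n)$ when $n+1$ is not the order of a Hadamard matrix, which includes the planar case.

Throughout the paper, $\K_n$ is the family of convex bodies in $\R^n$, and $K|H$ is the orthogonal projection of $K$ onto the subspace $H$. We write $\vol_k$ for $k$-dimensional volume, $\vol=\vol_n$, and $\omega_k$ for the volume of the $k$-dimensional unit ball. We put $N=n+1$, number the coordinates of $\R^N$ from $0$ to $n$, and let
\[
\Delta=\Big\{x\in\R^N : x_k\ge0 \text{ for all } k,\ \sum_k x_k=1\Big\}.
\]
A \emph{Hadamard matrix} is a square matrix with entries $\pm1$ and pairwise orthogonal columns. For standard facts of convexity we refer to \cite{Sch}.

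\section{The supremum of $m_1(K)$}\label{sec:mirror}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for every $n\ge2$,
\[
n-Cn^{9/10}\le S(n)\le n .
\]
If there is a Hadamard matrix of order $n+1$, then $S(n)=n$.
\end{theorem}

The proof uses four lemmas. The first is classical (cf.\ \cite{Ma,RS2}); we include its proof because we need the case of equality. For $L\in\K_n$ and $v\ne0$, let $b_L(v)=|v|\vol_{n-1}(L|v^\perp)$.

\begin{lemma}\label{lem:chord}
If $p,q$ are distinct points of $L\in\K_n$, then $b_L(p-q)\le n\vol(L)$. If $L$ is a polytope and equality holds, then every facet of $L$ contains $p$ or $q$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $L$ is a polytope. Let $u_F$ be the outer unit normal of the facet $F$, and let $h_L$ be the support function of $L$. Then
\begin{align*}
b_L(p-q)&=\sum_{F:\ \langle u_F,p-q\rangle>0}\vol_{n-1}(F)\langle u_F,p-q\rangle\\
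&\le\sum_F\vol_{n-1}(F)\big(h_L(u_F)-\langle u_F,q\rangle\big)=n\vol(L).
\end{align*}
In case of equality, the facets in the first sum contain $p$, and all the others contain $q$.
\end{proof}

We need oblique reflections as well. If $\theta$ is an affine function and $v$ is a vector with $\langle\nabla\theta,v\rangle=1$, we set
\[
\sigma(x)=x-2\theta(x)v,\qquad \mu(L;v,\theta)=\frac{\vol(\conv(L\cup\sigma L))}{\vol(L)}.
\]
The number $\mu(L;v,\theta)$ depends continuously on $L$, $v$ and $\theta$, and it does not change if the same affine transformation is applied to all three. The reflection $\sigma$ is orthogonal exactly when $\nabla\theta$ is parallel to $v$.

Suppose that $|\theta|\le\frac12$ on $L$, and that $p,q\in L$ satisfy $\theta(p)=\frac12$ and $\theta(q)=-\frac12$. Let $v=p-q$. The cylinder
\begin{equation}\label{eq:cyl}
\{x\in L+\R v : |\theta(x)|\le\tfrac12\}
\end{equation}
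contains $L$ and $\sigma L$, and has volume $b_L(v)$. Hence
\begin{equation}\label{eq:upper}
\mu(L;v,\theta)\le\frac{b_L(v)}{\vol(L)}\le n .
\end{equation}
If $[p,q]$ is a diameter of $L$, then we may take $\nabla\theta=v/|v|^2$. This proves that $S(n)\le n$.

For a simplex, $\mu$ can be computed explicitly.

\begin{lemma}\label{lem:simplex}
Let $v=(v_0,\dots,v_n)$ and $\theta(x)=\sum_k\theta_kx_k$, where $\sum_kv_k=0$ and $\sum_k\theta_kv_k=1$. Then
\[
\mu(\Delta;v,\theta)=\sum_{j\ne k}|v_j|\,|\theta_k|+\Big|\sum_kv_k|\theta_k|\Big| .
\]
\end{lemma}

\begin{proof}
The set $M=\conv(\Delta\cup\sigma\Delta)$ consists of the points
\[
x-2\Big(\sum_kt_kx_k\theta_k\Big)v,\qquad x\in\Delta,\quad t_k\in[0,1].
\]
For fixed $x$, the values of $\theta$ at these points fill the interval $[-f(x),f(x)]$, where $f$ is the linear function $f(x)=\sum_kx_k|\theta_k|$.

We measure lengths parallel to $v$ in units of $v$. If a line meets $\Delta$ in the segment $[x^-,x^+]$, where $x^+=x^-+\ell v$, then it meets $M$ in a segment of length
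\begin{equation}\label{eq:fibre}
2\max\{f(x^-),f(x^+)\}=f(x^-)+f(x^+)+\ell\,|f(v)| .
\end{equation}
Normalize the translation invariant measure on the lines parallel to $v$ so that the integral of $\ell$ is $1$. Then $\mu(\Delta;v,\theta)$ is the integral of \eqref{eq:fibre}.

If $v_j\ne0$, then $\Delta$ is a cone of height $1/|v_j|$ over its facet $x_j=0$. So the lines meeting this facet have measure $n|v_j|$, and this is also true if $v_j=0$. The mean of $f$ on this facet is $\frac1n\sum_{k\ne j}|\theta_k|$. Thus the integral of $f(x^-)+f(x^+)$ is $\sum_j|v_j|\sum_{k\ne j}|\theta_k|$, and the assertion follows.
\end{proof}

Let us call an orthogonal $N\times N$ matrix \emph{$\rho$-flat} if its entries are nonzero and the ratio of the absolute values of any two of them is at most $\rho$. These absolute values then lie between $1/(\rho\sqrt N)$ and $\rho/\sqrt N$. The $1$-flat matrices are the Hadamard matrices divided by $\sqrt N$. The next lemma is due to Alexeev, Jasper and Mixon \cite{AJM}. They state only the upper bound for the entries, so we repeat their argument.

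\begin{lemma}\label{lem:flat}
For every sufficiently large $N$, there is a $\rho$-flat matrix of order $N$ with $\rho=1+O(N^{-1/10})$.
\end{lemma}

\begin{proof}
By a theorem of Craigen \cite{Cr}, in the form given in \cite[Section 2]{AJM}, there is a Hadamard matrix of order $m=N+k$ with $0\le k=O(N^{2/5})$. Divide it by $\sqrt m$, and write the result as
$\left(\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right)$, where $A_{11}$ is of size $k\times k$. The operator norm of $A_{11}$ is at most $k/\sqrt m<1$, so we may define
\[
G=A_{22}+A_{21}(I-A_{11})^{-1}A_{12}.
\]
For $u\in\R^N$ and $x=(I-A_{11})^{-1}A_{12}u$, the orthogonal block matrix maps $(x,u)$ to $(x,Gu)$. Hence $G$ is orthogonal. Its entries differ from the entries $\pm1/\sqrt m$ of $A_{22}$ by at most
\[
\frac{k/m}{1-k/\sqrt m}=\frac{O(N^{-1/10})}{\sqrt m}.\qedhere
\]
\end{proof}

Now we describe our examples. Let $G=(g_{ki})_{k,i=0}^n$ be a $\rho$-flat matrix. Changing the signs of some rows, we may assume that $g_{k0}>0$ for all $k$. Put $D=\diag(g_{00},\dots,g_{n0})$, and introduce the coordinates $y=G^TD^{-1}x$ on $\R^N$. Since $y_0=\sum_kx_k$, the coordinates $y_1,\dots,y_n$ identify the affine hull of $\Delta$ with $\R^n$. With this identification, let
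\[
K_t=\Lambda_t\Delta\subset\R^n,\qquad\text{where}\quad \Lambda_t=\diag(t^{-1},t^{-2},\dots,t^{-n}),\quad t>1 .
\]
For a set $J$ of indices, $G_J$ denotes the matrix formed by the corresponding columns of $G$. We state the last lemma for every codimension, since it is also used in Section~\ref{sec:flats}.

\begin{lemma}\label{lem:limit}
Let $1\le r\le n$. There are $N\times r$ matrices $V,\Theta$ and an $r$-element set $J\subseteq\{1,\dots,n\}$ such that the columns of $V$ have sum zero, $\Theta^TV$ is the identity matrix,
\begin{equation}\label{eq:minor}
\det(G_J^TD^{-1}V)\,\det(G_J^TD\Theta)=1,
\end{equation}
and the map $\sigma(x)=x-2V\Theta^Tx$ satisfies
\[
\liminf_{t\to\infty}m_r(K_t)=\frac{\vol(\conv(\Delta\cup\sigma\Delta))}{\vol(\Delta)} .
\]
\end{lemma}

\begin{proof}
The lower limit is finite, since $K_t$ may be reflected about a coordinate subspace, which commutes with $\Lambda_t$. Let $t$ tend to infinity along a sequence realizing the lower limit, and let $\tau_t$ be an optimal reflection for $K_t$. Its linear part is $I-2Q_t$, where $Q_t$ is an orthogonal projection of rank $r$.

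The affine involution $\Lambda_t^{-1}\tau_t\Lambda_t$ of the affine hull of $\Delta$ extends to a linear map $I-2R_t$ of $\R^N$. Here $R_t$ is idempotent of rank $r$. In the coordinates $y$, its row with index $0$ vanishes, and
\[
(R_t)_{ij}=t^{i-j}(Q_t)_{ij}\qquad(1\le i,j\le n).
\]
The sets $\conv(\Delta\cup(I-2R_t)\Delta)$ contain $\Delta$ and have bounded volume, so they are uniformly bounded. As the vertices of $\Delta$ form a basis of $\R^N$, the matrices $R_t$ are bounded. Passing to a subsequence, we may assume that $R_t\to R$.

The limit $R$ is idempotent of trace $r$. Since $|(Q_t)_{ij}|\le1$, its matrix in the coordinates $y$ is lower triangular. Hence it has $r$ diagonal entries equal to $1$, and the others, including the one with index $0$, are zero. Let $J$ be the set of the indices of the entries $1$. The principal minor belonging to $J$ equals $1$.

In the coordinates $x$, write $R=V\Theta^T$ with $N\times r$ matrices $V$ and $\Theta$ of rank $r$. Then $R^2=R$ shows that $\Theta^TV$ is the identity, and $y_0\circ R=0$ shows that the columns of $V$ have sum zero. In the coordinates $y$, the matrix of $R$ is $G^TD^{-1}V\Theta^TDG$, which gives \eqref{eq:minor}. The last assertion follows from the continuity of volume.
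\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have already seen that $S(n)\le n$. Apply Lemma~\ref{lem:limit} with $r=1$, and write $v$, $\theta$ and $\{i\}$ for $V$, $\Theta$ and $J$. By Lemma~\ref{lem:simplex},
\[
S(n)\ge\mu(\Delta;v,\theta)\ge s,\qquad\text{where}\quad s=\sum_{j\ne k}|v_j|\,|\theta_k| .
\]
Since $\sum_jv_j=0$, we have $|v_k|\le\sum_{j\ne k}|v_j|$, and so $\sum_k|v_k|\,|\theta_k|\le s$.

Equation \eqref{eq:minor} reads
\[
\sum_{j,k}c_{jk}v_j\theta_k=1,\qquad\text{where}\quad c_{jk}=\frac{g_{ji}\,g_{ki}\,g_{k0}}{g_{j0}} .
\]
Here $|c_{jk}|\le\rho^3/N$. Moreover, $c_{kk}=g_{ki}^2$ differs from $1/N$ by at most $(\rho^2-1)/N$. Separating the terms with $j=k$ and using $\sum_kv_k\theta_k=1$, we obtain
\[
1\le\frac{\rho^3}{N}\,s+\frac1N+\frac{\rho^2-1}{N}\,s .
\]
Consequently,
\[
S(n)\ge\frac{n}{\rho^3+\rho^2-1}.
\]
If there is a Hadamard matrix of order $N$, we take $\rho=1$. For all large $n$ we may take $\rho$ from Lemma~\ref{lem:flat}, and the remaining values of $n$ are covered by increasing $C$.
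\end{proof}

We now show that Hadamard matrices are the only source of equality.

\begin{theorem}\label{thm:converse}
If $n\ge2$ and $S(n)=n$, then there is a Hadamard matrix of order $n+1$.
\end{theorem}

\begin{proof}
Let $K_1,K_2,\ldots\in\K_n$ satisfy $m_1(K_l)\to n$.

\emph{Step 1: the limit body.}
By John's theorem, after applying an isometry to $K_l$ we have $K_l=\Lambda_lL_l$, where $\Lambda_l$ is a positive diagonal matrix with nonincreasing diagonal entries, and $L_l$ lies between the balls of radii $1$ and $n$ about the origin. Pass to a subsequence along which the ratios of consecutive diagonal entries converge in $[1,\infty]$, and absorb the bounded ratios into $L_l$. After passing to a further subsequence, we have a decomposition
\[
\R^n=E_1\oplus\dots\oplus E_d
\]
into nonzero coordinate subspaces with the following properties. The map $\Lambda_l$ acts on $E_i$ as a scalar $\lambda_{l,i}$, we have $\lambda_{l,i}/\lambda_{l,i+1}\to\infty$, and $L_l$ converges to some $L\in\K_n$. Let $E_{<i}$ and $E_{>i}$ be the sums of the subspaces preceding and following $E_i$, respectively.

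We say that a pair $(v,\theta)$ is \emph{admissible} if, for some $i$ and some nonzero $e\in E_i$,
\[
v\in e+E_{>i}\qquad\text{and}\qquad\nabla\theta\in\frac{e}{|e|^2}+E_{<i}.
\]
We claim that
\begin{equation}\label{eq:adm}
\mu(L;v,\theta)\ge n\qquad\text{for every admissible pair }(v,\theta).
\end{equation}
Indeed, write $v=e+w$ and $|e|^2\nabla\theta=a+e$, and put $A_l=\Lambda_l/\lambda_{l,i}$. The vectors $v^{(l)}=A_l^{-2}a+e+w$ tend to $v$, and the vectors $A_l^2v^{(l)}=a+e+A_l^2w$ tend to $a+e$. Let $\theta^{(l)}$ be the affine function with the same constant term as $\theta$, and with gradient
\[
A_l^2v^{(l)}\big/\langle A_l^2v^{(l)},v^{(l)}\rangle .
\]
Then $\theta^{(l)}\to\theta$. Since $\Lambda_l^{-1}\nabla\theta^{(l)}$ is parallel to $\Lambda_lv^{(l)}$, the map $\Lambda_l$ transforms the reflection determined by $(v^{(l)},\theta^{(l)})$ into an orthogonal one. Thus $\mu(L_l;v^{(l)},\theta^{(l)})\ge m_1(K_l)$, and \eqref{eq:adm} follows.

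\emph{Step 2: the extreme points of $L$ lie in two parallel hyperplanes.}
Fix $i$. Let $W$ be the projection of $(L-L)\cap(E_i+E_{>i})$ onto $E_i$, and let $e$ be a point of $W$ of maximal norm. We call an affine function $\theta$ \emph{narrow} if $\nabla\theta\in e/|e|^2+E_{<i}$ and $|\theta|\le\frac12$ on $L$.

Narrow functions exist. Indeed, the linear function $\langle e,\cdot\rangle/|e|^2$ on $E_i+E_{>i}$ is at most $1$ on $(L-L)\cap(E_i+E_{>i})$. By the Hahn--Banach theorem, it has a linear extension to $\R^n$ that is at most $1$ on $L-L$, and it remains to add a suitable constant.

Let $\theta$ be narrow, and let $p,q\in L$ satisfy $v=p-q\in e+E_{>i}$; such points exist by the choice of $e$. Then $\theta(p)=\frac12$ and $\theta(q)=-\frac12$, and the pair $(v,\theta)$ is admissible. By \eqref{eq:adm}, both inequalities in \eqref{eq:upper} are equalities. That is,
\begin{equation}\label{eq:equal}
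b_L(p-q)=n\vol(L),
\end{equation}
and $\conv(L\cup\sigma L)$ is the cylinder \eqref{eq:cyl}.

Let $T$ and $B$ be the faces of $L$ on which $\theta=\frac12$ and $\theta=-\frac12$, respectively. The extreme points of the cylinder belong to $L\cup\sigma L$. Hence every extreme point of $L|v^\perp$ is the projection of a point of $T\cup B$. The convex body $L'=\conv(T\cup B)$ therefore has the same projection as $L$, and it contains $p$ and $q$. By Lemma~\ref{lem:chord} and \eqref{eq:equal},
\[
n\vol(L')\ge b_{L'}(v)=b_L(v)=n\vol(L).
\]
Thus $L=L'$. In particular, \emph{every narrow function takes only the values $\pm\frac12$ at the extreme points of $L$.}

\emph{Step 3: each $E_i$ is a line.}
We keep the notation of Step 2, and let $\pi$ be the projection onto $E_{<i}$. We show that the origin is an interior point of $\pi(T-B)$ in $E_{<i}$.

Otherwise there is a nonconstant affine function $\varphi$, with $\nabla\varphi\in E_{<i}$, such that $\varphi\ge0$ on $T$ and $\varphi\le0$ on $B$. As $L=\conv(T\cup B)$, the function $\theta-\varepsilon\varphi$ is narrow for small $\varepsilon>0$. By Step 2, $\varphi$ vanishes at every extreme point of $L$, which is impossible.

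It follows that there are $p\in\relint T$ and $q\in\relint B$ with $\pi(p-q)=0$. Observe that if $z\in T-B$ and $\pi(z)=0$, then the $E_i$-component of $z$ is a point of $W$ whose inner product with $e$ is $|e|^2$. By the maximality of $|e|$, this component is $e$. In particular, $p-q\in e+E_{>i}$, so \eqref{eq:equal} holds for these $p$ and $q$.

Since $L$ is $n$-dimensional, the affine hull of $T-B$ is the hyperplane $\langle\nabla\theta,\cdot\rangle=1$, and $p-q\in\relint(T-B)$. If $E_i$ contained a nonzero vector $w$ orthogonal to $e$, then $z=p-q+\varepsilon w$ would lie in $T-B$ for small $\varepsilon>0$, contradicting our observation. Hence $\dim E_i=1$, and $d=n$.

\emph{Step 4: $L$ is a simplex.}
For $i=1,\dots,n$, denote the objects found above by $\theta_i$, $T_i$, $B_i$, $p_i$ and $q_i$. The gradients of $\theta_1,\dots,\theta_n$ are linearly independent, and these functions equal $\pm\frac12$ at the extreme points of $L$. So $L$ is a polytope, and for any two of its vertices there is an $i$ such that one lies in $T_i$ and the other in $B_i$.

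By \eqref{eq:equal} and Lemma~\ref{lem:chord}, every facet of $L$ contains $p_i$ or $q_i$. As these are relative interior points, the facet contains $T_i$ or $B_i$. Thus no facet misses two vertices. Every vertex is missed by some facet, and so it is not in the affine hull of the other vertices. Hence $L$ is a simplex.

\emph{Step 5: the Hadamard matrix.}
Let $s_i\in\{\pm1\}^N$ be the vector of the values of $2\theta_i$ at the vertices of $L$, and let $s_0=(1,\dots,1)$. Fix $0\le j<i\le n$. Put $\varphi=2\theta_j$ if $j\ge1$, and $\varphi=1$ if $j=0$.

Let $v_0,\dots,v_n$ be the differences of the barycentric coordinates of $p_i$ and $q_i$, and let $v=p_i-q_i$. Then
\[
v_ks_{ik}>0\ \text{ for all }k,\qquad \sum_k|v_k|=2,\qquad \sum_kv_ks_{jk}=\langle\nabla\varphi,v\rangle=0 .
\]
The pair $(v,\theta_i+\varepsilon\varphi)$ is admissible. For $|\varepsilon|<\frac12$, the absolute value of $\theta_i+\varepsilon\varphi$ at the $k$th vertex is $\frac12+\varepsilon s_{ik}s_{jk}$. By \eqref{eq:adm} and Lemma~\ref{lem:simplex},
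\begin{align*}
n&\le\sum_k(2-|v_k|)\big(\tfrac12+\varepsilon s_{ik}s_{jk}\big)+\Big|\sum_kv_k\big(\tfrac12+\varepsilon s_{ik}s_{jk}\big)\Big|\\
&=n+2\varepsilon\langle s_i,s_j\rangle+|\varepsilon|\,\Big|\sum_k|v_k|s_{jk}\Big| .
\end{align*}
Using both signs of $\varepsilon$, we get
\[
|\langle s_i,s_j\rangle|\le\frac12\Big|\sum_k|v_k|s_{jk}\Big|\le1 .
\]
If $j\ge1$, then the last inequality is strict, because $s_j$ has entries of both signs and no $v_k$ is zero. Hence the integer $\langle s_i,s_j\rangle$ is zero.

In particular, $\langle s_2,s_1\rangle=0$, so $N$ is even. Then $\langle s_i,s_0\rangle$ is an even integer of absolute value at most $1$, and it is zero too. Thus $s_0,\dots,s_n$ are the columns of a Hadamard matrix.
\end{proof}

\section{Flats of higher codimension}\label{sec:flats}

The simplices $K_t$ also give the right order of magnitude for every fixed codimension.

\begin{theorem}\label{thm:flats}
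There is an absolute constant $c>0$ such that, for all $1\le r\le n$,
\[
\Big(\frac{cn}{r}\Big)^r\le S(n,r)\le\Big(\frac{7n}{\sqrt r}\Big)^r .
\]
If $n$ is sufficiently large, then one may take $c=\frac19$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $K\in\K_n$ contain the origin. Choose $r$ vectors in $K-K$ that span a parallelotope of maximal $r$-dimensional volume $\delta$. Let $F$ be their linear hull, $H=F^\perp$ and $P=(K-K)|F$. The body $(K|H)\times P$ contains $K$ and is symmetric about $H$.

Projecting along the $r$ vectors one after the other, and applying Lemma~\ref{lem:chord} at each step, we obtain
\[
\delta\vol_{n-r}(K|H)\le n(n-1)\cdots(n-r+1)\vol(K)\le n^r\vol(K).
\]
Orthogonal projection does not increase volumes, so any $r$ vectors of $P$ have determinant at most $\delta$ in absolute value.

By the Dvoretzky--Rogers lemma \cite{DR}, if the ellipsoid of least volume containing an origin-symmetric convex body in $\R^r$ is the unit ball, then the body contains $r$ vectors with determinant at least $\sqrt{r!/r^r}\ge e^{-r/2}$. Hence
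\[
\vol_r(P)\le\omega_re^{r/2}\delta\le\Big(\frac{2\pi e^2}{r}\Big)^{r/2}\delta .
\]
Since $e\sqrt{2\pi}<7$, the assertion follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
As $S(n,r)\ge1$, we may assume that $n$ is large. Take $G$ from Lemma~\ref{lem:flat}, and $V$, $\Theta$, $J$, $\sigma$ from Lemma~\ref{lem:limit}. Let $M=\conv(\Delta\cup\sigma\Delta)$. For an $N\times r$ matrix $U$, let $U_k$ be its $k$th row, let $U_A$ be the submatrix with rows in the set $A$, and put
\[
\Sigma(U)=\sum_{|A|=r}|\det U_A| .
\]
By Hadamard's inequality, the $r\times r$ minors of $G_J$ are at most $(r\rho^2/N)^{r/2}$ in absolute value. The ratio of any two diagonal entries of $D$ is at most $\rho$. Thus \eqref{eq:minor} and the Cauchy--Binet formula yield
\begin{equation}\label{eq:sigmas}
\Sigma(V)\,\Sigma(\Theta)\ge\Big(\frac{N}{r\rho^3}\Big)^r .
\end{equation}

For $x\in\Delta$, let
\begin{align*}
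\alpha(x)&=\vol_r\{z\in\R^r: x+Vz\in M\},\\
\beta(x)&=\vol_r\{z\in\R^r: x+Vz\in\Delta\}.
\end{align*}
Let $X$ be a uniformly distributed random point of $\Delta$. By Fubini's theorem and Jensen's inequality,
\begin{equation}\label{eq:fubini}
\frac{\vol(M)}{\vol(\Delta)}=\E\,\frac{\alpha(X)}{\beta(X)}\ge\frac{\exp(\E\log\alpha(X))}{\E\,\beta(X)} .
\end{equation}

First we estimate the numerator. As in the proof of Lemma~\ref{lem:simplex}, $M$ contains $x-2Vz$ for every $z$ in the zonotope $\sum_k[0,x_k\Theta_k]\subset\R^r$. By the formula for the volume of a zonotope,
\[
\alpha(x)\ge2^r\sum_{|A|=r}|\det\Theta_A|\prod_{k\in A}x_k .
\]
For each $k$ we have $\E\log X_k=-\left(1+\frac12+\dots+\frac1n\right)\ge-\log(en)$. So the concavity of the logarithm gives
\begin{equation}\label{eq:num}
\exp(\E\log\alpha(X))\ge\Big(\frac{2}{en}\Big)^r\Sigma(\Theta).
\end{equation}

Now we turn to the denominator. If the coordinates of $w$ have sum zero, then $\Delta\cap(\Delta-w)$ is a homothetic copy of $\Delta$ with ratio $1-\|w\|_1/2$, or it is empty. Hence
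\[
\E\,\beta(X)\le\int_{\R^r}e^{-n\|Vz\|_1/2}\,dz=\Big(\frac2n\Big)^rr!\,\vol_r\{z:\|Vz\|_1\le1\}.
\]
The last set is the polar of the zonotope $\sum_k[-V_k,V_k]$, whose volume is $2^r\Sigma(V)$. By the Blaschke--Santal\'o inequality and the estimate $r!\,\omega_r^2\le(2\pi)^r$,
\begin{equation}\label{eq:den}
\E\,\beta(X)\le\frac{r!\,\omega_r^2}{n^r\,\Sigma(V)}\le\Big(\frac{2\pi}{n}\Big)^r\frac1{\Sigma(V)} .
\end{equation}

Combining \eqref{eq:sigmas}--\eqref{eq:den} with Lemma~\ref{lem:limit}, we obtain
\[
S(n,r)\ge\Big(\frac{N}{\pi e\rho^3r}\Big)^r .
\]
Since $\pi e<9$ and $\rho\to1$ as $n\to\infty$, the proof is complete.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

Although the constant $n$ is often best possible, no single body attains it.

\begin{remark}\label{rem:strict}
If $n\ge2$, then $m_1(K)<n$ for every $K\in\K_n$.
\end{remark}

Indeed, if $m_1(K)=n$, then the proof of Theorem~\ref{thm:converse} applies to the constant sequence $K_l=K$. In this case $d=1$ and $E_1=\R^n$, contradicting Step 3.

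In three dimensions, Theorem~\ref{thm:lower} and Remark~\ref{rem:strict} give a complete answer.

\begin{cor}
Every convex body in $\R^3$ is contained in a mirror-symmetric convex body of less than three times its volume. The constant $3$ cannot be decreased, as is shown by the tetrahedra with vertices
\[
(t^2,t,1),\quad(t^2,-t,-1),\quad(-t^2,t,-1),\quad(-t^2,-t,1)
\]
when $t\to\infty$.
\end{cor}

The order of a Hadamard matrix is $1$, $2$ or a multiple of $4$, and the Hadamard conjecture asserts that every positive multiple of $4$ occurs. So Theorems~\ref{thm:lower} and \ref{thm:converse} have the following consequence.

\begin{cor}
If $n\ge2$ and $n\not\equiv3\pmod4$, then $S(n)<n$. The Hadamard conjecture is true if, and only if, $S(n)=n$ for every $n\equiv3\pmod4$.
\end{cor}

Our proof of Theorem~\ref{thm:converse} is based on compactness, and it gives no explicit lower bound for $n-S(n)$. In particular, it does not improve the bounds $\sqrt2\le S(2)\le\frac{31}{16}$ of \cite{La,LN1}.

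\begin{problem}
Is $n-S(n)$ bounded? Is $S(n)$ equal, in every dimension, to the supremum of $m_1$ over simplices?
\end{problem}

The two bounds in Theorem~\ref{thm:flats} differ by a factor of order $\sqrt r$ in the base, which matters only when $r$ grows with $n$. For $r=n$, the inequality $S(n,n)\le2^n$ of Rogers and Shephard \cite{RS1} shows that the lower bound is the correct one. We expect the same for every $r$.

\begin{conj}
There is an absolute constant $C$ such that $S(n,r)\le(Cn/r)^r$ for all $1\le r\le n$.
\end{conj}

\end{document}
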